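# Which diffusions have a stochastic flow? An intrinsic obstruction and a sharp curvature criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion that comes from a stochastic flow of homeomorphisms is conservative and has the $C_0$ property. We show that the converse fails in every dimension $n\ge2$, whatever stochastic differential equation or adapted coupling is used. Every complete noncompact Riemannian manifold of dimension at least two has arbitrarily $C^0$-close metrics whose Brownian motion admits no continuous flow. Conversely, if $|\mathrm{Sec}|\le k(r)^2$ with $\int^\infty dr/k=\infty$, there is a global flow of diffeomorphisms with Brownian one-point motion. No injectivity radius bound is needed, and the integral condition is sharp even among uniformly Euclidean metrics. We also answer a question of Li and Scheutzow on drifts of linear growth.

## 1. Introduction

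Manifolds are connected and without boundary. A *diffusion operator* is a smooth elliptic second-order operator $L$ with $L1=0$. We write $\mathbf P_p$ and $\mathbf E_p$ for the law and expectation of the minimal $L$-diffusion $Y$ started at $p$. It takes values in the one-point compactification $M\cup\{\infty\}$. The operator has the *$C_0$ property* if its semigroup preserves $C_0(M)$.

An SDE is *strongly complete* if its solution $F_t(x)$ has a version that is almost surely a continuous map $[0,\infty)\times M\to M$.

### Previous results

Elworthy [9] showed that a flow of diffeomorphisms forces the $C_0$ property. Schwartz [20] and Xue-Mei Li [14] proved converses *in probability*. In particular, a diffusion is conservative and $C_0$ exactly when it is conservative and $F_t$ extends continuously in probability to $M\cup\{\infty\}$.

For Brownian motion on a complete manifold, Hsu [11], extending Yau [25], obtained both properties under
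$$\mathrm{Ric}\ge-k(r)^2,\qquad \int^\infty \frac{dr}{k(r)}=\infty ,$$
where $r$ is the distance from a fixed point. Li [14] recovered this using weak uniform covers.

Less is known about almost sure continuity. The main sufficient conditions on manifolds are those of Li [15]. They concern a given equation $dx=X(x)\circ dW+A\,dt$ and require control of its derivative flow. For a Brownian equation, for example, logarithmic growth of $|\nabla X|^2$ and $-\mathrm{Ric}$ suffices. This gives Brownian flows on complete Euclidean submanifolds with bounded second fundamental form. For recent criteria on $\mathbb R^d$, see [17].

Equations that are conservative but not strongly complete were found by Elworthy [8], by Li and Scheutzow [16] with bounded degenerate coefficients, and by Chemnitz, Engel and Scheutzow [5] with additive noise, among others. Each of these results concerns one particular equation. A generator has many equations, with different flows. We ask whether *some* equation for a given generator has a global flow.

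### New results

A **realization** of $L$ is a family of continuous adapted processes $(F_t(x))_{t\ge0}$, $x\in M$, on one filtered probability space, with the following properties:

- $F_0(x)=x$;
- the conditional law of $F_{s+\cdot}(x)$ given $\mathcal F_s$ is $\mathbf P_{F_s(x)}$.

Every SDE with generator $L$, with finitely or infinitely many noises, gives a realization. The definition requires no flow property and no joint Markov property.

**Theorem A.** *Let $(M,g)$ be complete and noncompact, of dimension $n\ge2$, and let $\varepsilon:M\to(0,1)$ be continuous. There are a smooth metric $g'$ and a smooth function $w$ with*
$$(1+\varepsilon)^{-1}g\le g'\le g,\qquad 1\le w\le1+\varepsilon,$$
*such that the following hold both for $L=\frac12\Delta_{g'}$ and for $L=\frac12w\Delta_g$.*

*(a) For every realization of $L$ and every $T>0$, almost surely $F$ is not a continuous map $[0,T]\times M\to M$. In particular, for every SDE with locally Lipschitz coefficients and generator $L$, the explosion times of the maximal flow satisfy $\inf_x\xi(x)=0$ almost surely.*

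*(b) If $L$ has the $C_0$ property, there is not even a realization in which, for each fixed $t$, the field $F_t$ has a continuous modification $M\to M$.*

On Euclidean space both operators are conservative and $C_0$. This is elementary for $\frac12w\Delta$, and it follows from Gaussian heat kernel bounds [19] for $\frac12\Delta_{g'}$. So the converse of Elworthy's theorem is false, and the results of Schwartz and Li cannot be made pathwise by a better choice of equation. An arbitrarily small smooth time change of Euclidean Brownian motion can destroy every flow.

**Theorem B.** *Let $k:[0,\infty)\to[1,\infty)$ be nondecreasing and let $n\ge2$. Consider complete $n$-manifolds with a point $o$ such that*
$$|\mathrm{Sec}_x|\le k(d(o,x))^2\quad\text{for all }x. \tag{1}$$

*(i) If $\int_0^\infty dr/k=\infty$, every such manifold carries a smooth, strongly complete SDE with generator $\frac12\Delta$, driven by $2n+1$ Brownian motions. Almost surely every $F_t$ is a diffeomorphism of $M$, and setting $F_t(\infty)=\infty$ makes $F$ jointly continuous on $[0,\infty)\times(M\cup\{\infty\})$.*

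*(ii) If $\int_0^\infty dr/k<\infty$, then for every $\varepsilon\in(0,1)$ there is a metric $g'$ on $\mathbb R^n$ that satisfies (1) and $(1+\varepsilon)^{-1}g_{\rm Euc}\le g'\le g_{\rm Euc}$, and for which (a) and (b) hold.*

Part (i) cannot be obtained by bounding $\nabla X$ in terms of curvature. On a loop of length $\ell$ with holonomy $H$, every Brownian equation has $\sup|\nabla X|\ge\|H-I\|/\ell$, and (1) allows arbitrarily short loops with large holonomy. Our proof uses no derivative flow.

Li and Scheutzow [16, final remark] asked whether a globally Lipschitz diffusion coefficient and a locally Lipschitz drift of linear growth always give a global flow. This was known for bounded diffusion coefficients with several bounded derivatives [18], and for certain $C^3$ coefficients of slow growth [17]. The answer is yes.

**Theorem C.** *Let $\sigma:\mathbb R^d\to\mathbb R^{d\times m}$ be globally Lipschitz. Let $b$ be locally Lipschitz with $|b(x)|\le k(|x|)$, where $k\ge1$ is nondecreasing and $\int_0^\infty dr/k=\infty$. Then the Itô equation $dx=b(x)\,dt+\sigma(x)\,dW$ is strongly complete.*

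The condition on $k$ is Osgood's, which is optimal already when $\sigma=0$.

**Sources of the methods.** Repeatedly switching to the better of two particles is an idea of Cranston, Scheutzow and Steinsaltz [6], used for blow-up in [5]. The new ingredient in Theorem A is a geometric cell that makes switching profitable under *every* coupling. Lemma 3 is a form of Cheeger–Gromov chopping [4], and we prove it by their method. The comparison with a regular flow in Theorem C is in the spirit of Davie [7] and Shaposhnikov [21].

## 2. A cell that forces overtaking

Let $f$ be a smooth function without critical points on $(M,g)$, and let $\lambda:M\to(0,1]$ be smooth. Let $g_\lambda$ equal $\lambda^m g$ on $\mathbb R\nabla f$ and $\lambda g$ on $(\nabla f)^\perp$, the two spaces remaining orthogonal. We treat two cases together:

- **Metric change:** $m=n-1$ and $L_\lambda=\frac12\Delta_{g_\lambda}$.
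- **Time change:** $m=1$ and $L_\lambda=\frac1{2\lambda}\Delta_g$.

In both cases the principal part of $L_\lambda$ is $\frac12g_\lambda^{ij}\partial_i\partial_j$, and
$$L_\lambda f=\tfrac12\lambda^{-m}\Delta_gf. \tag{2}$$
Indeed, in the first case the volume form is multiplied by $\lambda^{n-1}$ and the gradient of $f$ by $\lambda^{-(n-1)}$. No derivative of $\lambda$ appears in (2).

Write $B_a$ for the Euclidean ball of radius $a$ about $0$.

**Lemma 1.** *Let $M=\mathbb R^n$ be Euclidean, $n\ge2$, $f=y_1$ and $\mu\in(0,1)$. In either case there are a smooth $\lambda:\mathbb R^n\to[\mu,1]$ equal to $1$ outside $B_{1/2}$, nonempty open sets $U,S\subset B_1$, and $\tau,\kappa\in(0,1)$ with the following properties.*

*(i) $S$ contains the boundary of an open ellipsoid that contains $U$.*

*(ii) Let $\mathcal L$ be a diffusion operator whose coefficients are within $\kappa$ of those of $L_\lambda$ on $\bar B_1$. Let $\varphi$ be a function with $|\varphi-y_1|\le\kappa$ on $B_1$. Take any coupling of $\mathcal L$-diffusions $Y$ and $Y'$ started at points of $U$ and $S$ respectively. Then, with probability at least $\kappa$, both stay in $B_1$ until time $\tau$ and*
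$$\varphi(Y'_\tau)\ge\varphi(Y_\tau)+\kappa .$$

*Proof.* We build fast spiral roads that lead from all sides of a small ellipsoid to the point of a larger ellipsoid where $y_1$ is greatest.

**The roads.** Let $\|\cdot\|$ be the norm of the constant metric $g_\mu$, and put $\beta=\mu^{-1/2}>1$. Then $|v|\ge\beta\|v\|$. Let $E_a=\{\|y\|<a\}$, and let $e$ be the $\|\cdot\|$-unit vector in the positive $y_1$ direction. Choose $R$ with $\bar E_R\subset B_{1/4}$. The maximum $y^*$ of $y_1$ on $\bar E_R$ is attained at $Re$. Put
$$\omega=\sqrt{\beta^2-1},\qquad \rho=R\exp(-\pi/\omega).$$

Choose a finite set $V\subset\partial E_1$ within Euclidean distance $1/4$ of every point of $\partial E_1$. For each $v\in V$ choose a piecewise smooth path $\theta_v:[0,\pi]\to\partial E_1$ from $v$ to $e$ with $\|\theta_v'\|=1$. Since $n\ge2$, we can follow a great circle and spend any spare length going back and forth. Define
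$$\gamma_v(a)=a\,\theta_v\big(\omega\log(a/\rho)\big),\qquad \rho\le a\le R.$$
Then $\|\gamma_v(a)\|=a$ and $\|\gamma_v'\|=\sqrt{1+\omega^2}=\beta$. Let $\Gamma$ be the union of these curves. Let $\lambda_\infty=\mu$ on $\Gamma$ and $\lambda_\infty=1$ elsewhere.

**Distance from the centre.** Let $c$ be a Lipschitz path and put $a(t)=\|c(t)\|$. Off $\Gamma$ we have $|c'|\ge\beta\|c'\|\ge\beta|a'|$. On the set of times when $c$ lies on $\gamma_v$, we have $c=\gamma_v\circ a$, so $\|c'\|=\beta|a'|$ almost everywhere on that set. Hence every Lipschitz path from $0$ to $\partial E_R$ has $g_{\lambda_\infty}$-length at least $\beta R$.

Take smooth functions $\lambda_l\uparrow\lambda_\infty$ with values in $[\mu,1]$, equal to $1$ outside $B_{1/2}$. The $g_{\lambda_l}$-distances $d_l$ from $0$ to $\partial E_R$ increase with $l$. By Arzelà–Ascoli, a subsequence of minimizing paths converges to a Lipschitz path $c$. By lower semicontinuity of length, $c$ has $g_{\lambda_l}$-length at most $\lim_j d_j$ for every $l$. Monotone convergence then gives $\lim_j d_j\ge\beta R$. Fix $\lambda=\lambda_l$ with
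$$d_{g_\lambda}(0,\partial E_R)\ge\beta R-\rho/4 .$$

**Distance from the inner ellipsoid.** From any $q\in\partial E_\rho$, go straight to the nearest point $\rho v$ with $v\in V$. Follow $\gamma_v$ to $Re$, then continue a Euclidean distance $\rho/4$ in the $y_1$ direction. This path stays in $B_{1/2}$, and its $g_\lambda$-length is at most
$$\rho/4+\beta(R-\rho)+\rho/4\le\beta R-\rho/2 .$$

**Probabilities.** In the space of paths on $[0,\tau]$, let $\mathcal K$ be the closed set of paths that leave $E_R$. Let $\mathcal O$ be the open set of paths that stay in $B_1$ and end in $\{y_1>y^*+\rho/8\}$.

By Varadhan's theorem [24], the laws of $(Y_{\tau t})_{0\le t\le1}$ satisfy a large deviation principle as $\tau\to0$, locally uniformly in the starting point. The speed is $1/\tau$ and the rate is $\frac12\int_0^1|c'|_{g_\lambda}^2$. Thus
$$\limsup_{\tau\to0}2\tau\log\mathbf P_0(\mathcal K)\le-(\beta R-\rho/4)^2,$$
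$$\liminf_{\tau\to0}2\tau\log\inf_{q\in\partial E_\rho}\mathbf P_q(\mathcal O)\ge-(\beta R-\rho/2)^2 .$$
We can therefore fix $\tau<1$ with $\inf_{q\in\partial E_\rho}\mathbf P_q(\mathcal O)>\mathbf P_0(\mathcal K)$.

Diffusion laws depend weakly continuously on the starting point and on the coefficients in the uniform norm [23, Theorem 11.1.4]. Our two events involve only the coefficients on $\bar B_1$. Since $\mathcal O$ is open and $\mathcal K$ is closed, there are a ball $U\subset E_\rho$ about $0$, a neighbourhood $S$ of $\partial E_\rho$, and $\kappa\in(0,\rho/24)$ such that
$$\mathbf P_q(\mathcal O)-\mathbf P_p(\mathcal K)\ge\kappa\qquad(p\in U,\ q\in S)$$
for every $\mathcal L$ as in (ii).

Under any coupling, the event $\{Y'\in\mathcal O,\ Y\notin\mathcal K\}$ has probability at least $\kappa$. On this event $\varphi(Y'_\tau)-\varphi(Y_\tau)\ge\rho/8-2\kappa\ge\kappa$. ∎

We call these data a *cell with parameter $\mu$*.

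## 3. Diffusions without flows

### 3.1 An obstruction in terms of the one-point laws

**Proposition 2.** *Let $L$ be a diffusion operator on a complete noncompact manifold $(M,g)$. Let $f$ be bounded and continuous on $M$ with $\sup f=0$, and put $f(\infty)=0$. Let $B(z_i,\eta_i)$ be a locally finite family of balls of bounded radii such that the balls $B(z_i,3\eta_i)$ cover $M$.*

*Suppose there are nonempty open sets $U_i,S_i$, numbers $\tau_i\in(0,1)$, and positive numbers $\pi_i,\gamma_i,\ell_i$ satisfying the following.*

- **(H0)** *Every connected set that meets $U_i$ and is not contained in $B(z_i,\eta_i)$ meets $S_i$.*
- **(H1)** *$\mathbf P_p(Y_{\eta_i^2}\in U_i)\ge\pi_i$ for $p\in B(z_i,3\eta_i)$.*
- **(H2)** *For every coupling of $L$-diffusions $Y$ and $Y'$ started in $U_i$ and $S_i$ respectively,*
$$E\big(f(Y'_{\tau_i\eta_i^2})-f(Y_{\tau_i\eta_i^2})\big)^+\ge\gamma_i.$$
- **(H3)** *$\mathbf E_pf(Y_t)\ge f(p)-\ell_i$ for $p\in B(z_i,3\eta_i)$ and $t\le2\eta_i^2$.*
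- **(H4)** *$\pi_i\gamma_i-\ell_i\ge2\eta_i^2$.*

*Then (a) and (b) of Theorem A hold for $L$.*

*Proof.* Let $F$ be a realization. Fix $a,b\in M$ with $d(a,b)>2\sup_i\eta_i$. Let $\zeta$ be the first time at which $F_t(a)$ or $F_t(b)$ explodes, or their distance is at most $2\sup_i\eta_i$. Then $\zeta>0$ almost surely.

Fix $x_0\in M$. Let $Q$ be the image of a path through $a,b,x_0$, and let $D\subset Q$ be an enumerated countable dense set containing these three points.

**The switching procedure.** Put $T_0=0$. Suppose $T_j$ and $x_j\in D$ have been defined. Let $i$ be the first index with $F_{T_j}(x_j)\in B(z_i,3\eta_i)$, and set
$$T_j'=T_j+\eta_i^2,\qquad T_{j+1}=T_j'+\tau_i\eta_i^2 .$$

- If $F_{T_j'}(x_j)\notin U_i$, put $x_{j+1}=x_j$.
- Otherwise let $y$ be the first point of $D$ with $F_{T_j'}(y)\in S_i$. Let $x_{j+1}$ be whichever of $x_j$ and $y$ gives the larger value of $f\circ F_{T_{j+1}}$, keeping $x_j$ in a tie.

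We *stop* if the required $y$ does not exist, or if $F_{T_{j+1}}(x_{j+1})=\infty$. While the procedure runs, put $V_j=f(F_{T_j}(x_j))$. If it stops at this step, put $V_l=0$ and $T_l=T_{j+1}$ for all $l\ge j+1$.

All these stopping times take values in a fixed countable set $\mathcal T$, and the labels lie in $D$. So the Markov property in the definition of a realization applies at these times.

**The gain per step.** Suppose the procedure is running at $T_j$, and put $Z=f(F_{T_{j+1}}(x_j))$. Always $V_{j+1}\ge Z$. We claim that on the event $\{F_{T'_j}(x_j)\in U_i\}$,
$$E[V_{j+1}-Z\mid\mathcal F_{T_j'}]\ge\gamma_i .$$
If $y$ exists, this is (H2). If it does not, then $V_{j+1}=0=\sup f$, and the claim follows from (H2) applied with an independent $Y'$.

Together with (H1), (H3) and (H4), this gives
$$E[V_{j+1}\mid\mathcal F_{T_j}]\ge V_j-\ell_i+\pi_i\gamma_i\ge V_j+(T_{j+1}-T_j).$$
Since $V_j\le0$, the limit $T_\infty=\lim_j T_j$ satisfies
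$$E\,T_\infty\le|f(x_0)|. \tag{3}$$

We need two observations.

1. If $T_\infty<\zeta$, and $F_t|_D$ extends continuously to a map $Q\to M$ at each time used, then the procedure never stops. Indeed, the image of $Q$ is connected and lies in no ball $B(z_i,\eta_i)$. Whenever it meets $U_i$, it meets the open set $S_i$ by (H0). So $y$ exists, because $D$ is dense.
2. If the procedure never stops and $T_\infty<\infty$, the radii used tend to $0$. A compact set meets only finitely many balls $B(z_i,3\eta_i)$. Hence $F_{T_j}(x_j)\to\infty$.

**Proof of (a).** If $F$ is a continuous map $[0,T]\times M\to M$, then $F([0,T]\times Q)$ is compact. By the two observations, $T_\infty\ge\zeta\wedge T$. By (3), for $0<\delta<T$ this event has probability at most
$$P(\zeta<\delta)+|f(x_0)|/\delta .$$
The time $\zeta$ does not depend on $x_0$. Let $f(x_0)\to0$, and then let $\delta\to0$.

**Proof of (b).** Suppose each $F_t$ has a continuous modification. Then almost surely $F_t|_D$ extends continuously to $Q$ for all $t\in\mathcal T\cup\{1\}$. By (3) and the first observation, we can choose $x_0$ so that the event
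$$\mathcal E=\{\text{the procedure never stops and }T_\infty<1\}$$
has positive probability.

Let $K,K'$ be compact. By the second observation, Fatou's lemma and the Markov property at $T_j$,
$$P\big(\mathcal E,\ F_1(D)\subset K\big)\le\sup_{p\notin K'}\mathbf P_p(Y\text{ hits }K\text{ by time }1).$$
The $C_0$ property implies that the right side tends to $0$ as $K'\uparrow M$ (Azencott [1]; see [14, §4]). So $F_1(D)$ is unbounded almost surely on $\mathcal E$. This contradicts the existence of a continuous extension to $Q$. ∎

### 3.2 Proof of Theorem A

Every noncompact manifold has a smooth function without critical points [10]. Composing with $\arctan$ and adding a constant gives such a function $f$ that is bounded and has $\sup f=0$.

For each integer $l\ge2$ fix a cell with parameter $1-1/l$. Let $l(z)$ be the least $l$ with
$$(1-1/l)^{-(n-1)}\le1+\min_{\bar B(z,1)}\varepsilon .$$
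On each compact set $l(z)$ takes finitely many values.

**Placing the cells.** Let $\varsigma:M\to(0,1/100]$ be a $1$-Lipschitz function, to be chosen small. In particular it will be smaller than the injectivity radius. Put $\eta=\varsigma^2$, which is $\frac1{50}$-Lipschitz.

Choose a maximal family of disjoint balls $B(z_i,\eta_i)$ with $\eta_i=\eta(z_i)$. It is locally finite, and by maximality the balls $B(z_i,3\eta_i)$ cover $M$. Use the charts
$$\psi_i(y)=\exp_{z_i}(\eta_iI_iy),$$
where $I_i$ is a linear isometry that takes the first basis vector to the direction of $\nabla f(z_i)$.

Transplant the cell of type $l(z_i)$ to $B(z_i,\eta_i)$ by $\psi_i$, and put $\lambda=1$ outside these balls. This defines a smooth $\lambda$ on $M$, together with $U_i,S_i,\tau_i,\kappa_i$. The metric $g'=g_\lambda$, or the function $w=1/\lambda$, satisfies the required bounds. Lemma 1(i) gives (H0).

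**Checking the hypotheses.** By a *local constant* we mean a function of $z_i$ that is bounded above and away from zero on compact sets, and does not depend on $\varsigma$ or on the family of balls. Below, $C$ denotes local constants, and $\varsigma_i=\varsigma(z_i)$ is assumed smaller than a suitable local constant.

On $B(z_i,\varsigma_i/2)$ we have $\frac14\le\eta/\eta_i\le\frac94$. Hence $|\nabla\lambda|\le C/\eta_i$ there. So the rescaled operator $\mathcal L_i=\eta_i^2\psi_i^*L_\lambda$ has ellipticity and coefficient bounds given by local constants on $B_{N_i}$, where $N_i=1/(2\varsigma_i)\ge50$.

*(H1).* A diffusion with such bounds stays within a given distance of a given line segment for unit time with a probability bounded below in terms of these data [3, Theorem I.8.5]. So (H1) holds with $\pi_i$ a local constant.

*(H2).* Put $a_i=\eta_i|\nabla f(z_i)|$. On $\bar B_1$, the metric $\eta_i^{-2}\psi_i^*g$ is within $C\eta_i$ of the Euclidean metric in $C^2$. Likewise $(f\circ\psi_i-f(z_i))/a_i$ is within $C\eta_i$ of $y_1$ in $C^2$. So Lemma 1(ii) applies to $\mathcal L_i$, and (H2) holds with $\gamma_i=\kappa_i^2a_i$.

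*(H3).* By (2), $|L_\lambda f|\le|\Delta_gf|$. By the exponential martingale inequality, the $\mathcal L_i$-diffusion started in $B_3$ leaves $B_{N_i}$ before time $2$ with probability at most $Ce^{-N_i^2/C}\le C\eta_i^2$. Itô's formula up to the exit time, together with the boundedness of $f$, gives (H3) with $\ell_i=C\eta_i^2$.

*(H4).* We have $\pi_i\gamma_i\ge\eta_i/C$ and $\ell_i\le C\eta_i^2$. So (H4) holds when $\eta_i$ is below a local constant.

All the requirements are therefore met if $\varsigma\le\varsigma_0$, for some function $\varsigma_0\le1/100$ that is bounded away from zero on compact sets. Take
$$\varsigma(x)=\inf_y\big(\varsigma_0(y)+d(x,y)\big)$$
and apply Proposition 2. ∎

### 3.3 Proof of Theorem B(ii)

Use a single metric cell with $\mu^{-(n-1)}=1+\varepsilon$. Choose $A>0$ such that its sectional curvatures are bounded in absolute value by $A^2$.

The function $u(s)=2A/k(|s|/2)$ is bounded, integrable and nonincreasing in $|s|$. Mollifying $u((|s|-1)^+)$ at scale $1$ gives a smooth, integrable, Lipschitz function $u_1\ge u$. Given $\delta\le1/50$, put $\eta(s)=u_1(s/\Lambda)$ with $\Lambda$ large. Then $\eta$ is bounded and integrable, $\eta\ge u$, and $|\eta'|\le\delta$.

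Place cells in $\mathbb R^n$ as in §3.2, using the scale $\eta(x_1)$, the charts $\psi_i(y)=z_i+\eta_iy$, and the function
$$f(x)=-N\int_{x_1}^\infty\eta(s)\,ds ,$$
where $N$ is a large constant.

The operator $\mathcal L_i$ equals the model operator on $B_1$. On $B_{10}$ it has bounds independent of $i$, $\delta$ and $N$. So (H1) holds with a constant $\pi_*>0$ independent of these.

Here $a_i=N\eta_i^2$, and the rescaled $f$ is within $\delta$ of $y_1$ on $B_1$. So if $\delta\le\kappa$, then (H2) holds with $\gamma_i=\kappa^2N\eta_i^2$.

By (2), $|L_\lambda f|\le N\delta$ everywhere. So (H3) holds with $\ell_i=2N\delta\eta_i^2$. Finally, (H4) holds if $\delta\le\pi_*\kappa^2/4$ and $N\ge4/(\pi_*\kappa^2)$. Proposition 2 applies.

The metric is flat outside the cells. At a point $x$ of the $i$-th cell,
$$|\mathrm{Sec}_x|\le\frac{A^2}{\eta_i^2}\le\frac{4A^2}{\eta(x_1)^2}\le k(|x_1|/2)^2\le k\big(d_{g'}(0,x)\big)^2 .\qquad∎$$

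## 4. Constructing Brownian flows

We prove Theorem B(i). On a compact manifold every smooth SDE has a flow of diffeomorphisms [12], and the fields $Y_l$ of §4.2 suffice. So assume that $M$ is noncompact, and write $r=d(o,\cdot)$.

The plan is to surround $o$ by collars, and to let a single Brownian motion drive the motion of all particles across them.

### 4.1 Collars of definite width

**Lemma 3.** *There is $c=c(n)\in(0,1/2)$ with the following property. Suppose $R\ge0$ and $|\mathrm{Sec}|\le1$ on $B(o,R+20)$. Then there is a continuous $s:M\to\mathbb R$ such that:*

- *$s\le-1$ on $\{r\le R\}$ and $s\ge1$ on $\{r\ge R+20\}$;*
- *on $\{|s|<2c\}$, the function $s$ is smooth, $|\nabla s|=1$ and $|\Delta s|\le1/c$.*

*Proof.* All constants depend only on $n$ and on the order of differentiation.

**Step 1: smoothing the metric.** Hochard's lemma [13, Lemma 4.1] gives a complete metric on $B(o,R+20)$ that has $|\mathrm{Rm}|\le C$ and equals $g$ on $B(o,R+19)$. By Shi [22], its Ricci flow exists for a definite time and satisfies $|\nabla^j\mathrm{Rm}|\le C_jt^{-j/2}$.

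The time derivatives of the metric and of the connection are $O(1)$ and $O(t^{-1/2})$ respectively. At a small definite time we therefore obtain a complete metric $\tilde g$ with $|\tilde\nabla^j\widetilde{\mathrm{Rm}}|\le C_j$ and
$$\tfrac12g\le\tilde g\le2g,\qquad|\tilde\nabla-\nabla|\le C\qquad\text{on }B(o,R+19).$$

There is then $\ell=\ell(n)<1/100$ such that each map $\widetilde{\exp}_z$ is a local diffeomorphism on the ball of radius $10\ell$. The pulled-back metric is uniformly Euclidean, with all derivatives bounded. We do not need injectivity.

Let $\chi$ be a radial mollifier supported in the ball of radius $\ell$, and define
$$(\mathcal Sv)(x)=\int_{T_xM}v(\widetilde{\exp}_x\,y)\,\chi(y)\,dy .$$
In the pulled-back charts, $\mathcal S$ has a smooth kernel with uniform bounds. Hence $|\tilde\nabla^j\mathcal Sv|\le C_j\sup|v|$.

**Step 2: a uniform form of Sard's theorem.** Given bounds $(A_j)_{j\ge0}$ and $\delta>0$, there is $\delta'>0$ with the following property. If $|D^jv|\le A_j$ on $B_{2\ell}$ for all $j$, then some $a\in[-\delta,\delta]$ satisfies
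$$|v+a|+|Dv|\ge\delta'\quad\text{on }\bar B_\ell .$$
Otherwise Arzelà–Ascoli would give a smooth function for which every number in $[-\delta,\delta]$ is a critical value, contradicting Sard's theorem.

**Step 3: a uniformly transverse function.** Let $\mathcal A=\{|r-R-10|\le2\}$. Apply $\mathcal S$ to $\max(-1,\min(1,r-R-10))$ near $\mathcal A$, and extend by $\pm1$. This gives a smooth function $u_0$ on $M$.

Take a maximal $\ell$-separated set $Z\subset\mathcal A$ for $\tilde g$. By Bishop–Gromov, $Z$ can be partitioned into $J=J(n)$ classes $Z_1,\dots,Z_J$, each of which is $10\ell$-separated. The function $\phi_z=\mathcal S1_{\tilde B(z,3\ell)}$ equals $1$ on $\tilde B(z,2\ell)$ and vanishes outside $\tilde B(z,4\ell)$.

Define inductively
$$u_j=u_{j-1}+\sum_{z\in Z_j}a_z\phi_z,\qquad|a_z|\le\delta_j\le\frac1{2J}.$$
All these functions have uniform derivative bounds. Applying Step 2 to $u_{j-1}\circ\widetilde{\exp}_z$, choose the numbers $a_z$ so that
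$$|u_j|+|\nabla u_j|\ge\delta_j'\quad\text{on }\tilde B(z,\ell),\quad z\in Z_j,$$
where $\delta'_j>0$ depends only on $n$ and $\delta_j$. Choose the later $\delta$'s so small that all later steps together reduce the left side by at most $\delta'_j/2$.

Outside $\mathcal A$, the function $u=u_J$ has the sign of $r-R-10$, and $|u|\ge1/2$. Hence, for the original metric,
$$|u|+|\nabla u|\ge c_1,\qquad|\nabla^2u|\le C_1\qquad\text{on }M.$$

**Step 4: the collar.** The set $\Sigma=u^{-1}(0)\subset\mathcal A$ is a compact hypersurface with second fundamental form at most $C_1/c_1$. Since $|\mathrm{Sec}|\le1$, its focal distance is bounded below.

Along a unit speed geodesic that leaves $\Sigma$ orthogonally, $|u|\ge c_1t-C_1t^2/2$. So such a geodesic cannot return to $\Sigma$ before time $2c_1/C_1$.

By the standard Klingenberg argument, the normal injectivity radius of $\Sigma$ is the smaller of two numbers: the focal distance, and half the least length of a nontrivial geodesic orthogonal to $\Sigma$ at both ends. It is therefore bounded below.

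Take $s=\operatorname{sgn}(u)\,d(\cdot,\Sigma)$. It is smooth in a collar of definite width, and Riccati comparison bounds its Hessian there. ∎

### 4.2 The equation

Define
$$R_1=0,\qquad\rho_j=\frac1{k(R_j+20)}\le1,\qquad R_{j+1}=R_j+20\rho_j.$$
Then $R_j\to\infty$, and $|\mathrm{Sec}|\le\rho_j^{-2}$ on $B(o,R_{j+1})$. Put $h_j=c\rho_j$.

Lemma 3, rescaled, gives functions $s_j$ and disjoint collars
$$\{|s_j|<2h_j\}\subset\{R_j<r<R_{j+1}\}$$
on which $|\nabla s_j|=1$ and $|\Delta s_j|\le1/h_j$. Moreover
$$\sum_jh_j^2=\frac{c^2}{20}\sum_j\frac{R_{j+1}-R_j}{k(R_j+20)}\ge\frac{c^2}{20}\int_0^\infty\frac{dr}{k(r+20)}=\infty. \tag{4}$$

Let $D$ be the derivative of a Whitney immersion $M\to\mathbb R^{2n}$. The columns $Y_1,\dots,Y_{2n}$ of $(D^*D)^{-1/2}D^*$ are smooth vector fields with $\sum_l Y_l\otimes Y_l=g^{-1}$.

Put $\nu=\nabla s_j$ on the $j$-th collar. Let $\theta$ be a smooth function supported in the collars and equal to $\pi/2$ on each set $\{|s_j|\le h_j\}$. Set
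$$X_0=(\sin\theta)\,\nu,\qquad X_l=Y_l-(1-\cos\theta)\langle Y_l,\nu\rangle\nu\quad(1\le l\le2n).$$
Then $\sum_{l=0}^{2n}X_l\otimes X_l=g^{-1}$. Hence the equation
$$dx=\sum_{l=0}^{2n}X_l(x)\circ dW^l-\frac12\sum_{l=0}^{2n}\nabla_{X_l}X_l(x)\,dt$$
has generator $\frac12\Delta$.

Let $F$ be its maximal flow. We use the following standard facts [12, §4.7], [15, Theorem 2.1].

- $F$ is continuous on an open subset of $[0,\infty)\times M$.
- Each $F_t$ is a smooth diffeomorphism from its domain onto an open set.
- If a compact set has finite lifetime, its images become unbounded.

### 4.3 A bound for all trajectories at once

Write $W=W^0$. On $\{|s_j|<h_j\}$ we have $X_0s_j=1$ and $X_ls_j=0$ for $l\ge1$. So whenever a trajectory $x_t=F_t(x)$ stays in this set during $[t',t]$, Itô's formula gives
$$s_j(x_t)-s_j(x_{t'})=W_t-W_{t'}+\frac12\int_{t'}^t\Delta s_j(x_a)\,da .$$
Almost surely this holds for a countable dense set of $x$ and all rational times. Both sides are continuous, and staying in the set is an open condition. So it holds *simultaneously for all trajectories*.

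A crossing from $s_j=-h_j$ to $s_j=h_j$, or in the opposite direction, inside the collar during $[t',t]$ therefore requires
$$|W_t-W_{t'}|\ge h_j\qquad\text{or}\qquad t-t'\ge h_j^2. \tag{5}$$

Fix positive integers $i$ and $T$. Put $T_{i-1}=0$, and for $j\ge i$ put
$$T_j=(T_{j-1}+h_j^2)\wedge\inf\{t\ge T_{j-1}:|W_t-W_{T_{j-1}}|\ge h_j/2\}.$$
The variables $(T_j-T_{j-1})/h_j^2$ are independent and identically distributed in $(0,1]$. So $T_j\to\infty$ almost surely, by (4).

By (5), a crossing of the $j$-th collar that starts at or after $T_{j-1}$ ends at or after $T_j$. A trajectory from $\{r\le R_i\}$ to $\{r\ge R_J\}$ crosses the collars $i,\dots,J-1$ in succession. So it cannot arrive before $T_{J-1}$, and $T_{J-1}>T$ for large $J$.

Condition (5) is symmetric under time reversal. The same argument, applied to the Brownian motion $W_T-W_{T-t}$ continued beyond time $T$, handles inward trajectories. We conclude:

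> Almost surely, for all $i$ and $T$ there is $J$ such that no trajectory visits both $\{r\le R_i\}$ and $\{r\ge R_J\}$ during $[0,T]$.

So compact sets have infinite lifetime, which is strong completeness. Also, $F:[0,T]\times M\to M$ is proper, which gives joint continuity at $\infty$. Finally, $F_t(M)$ is both open and closed, so $F_t$ is onto. This proves Theorem B(i). ∎

## 5. Proof of Theorem C

The point of the next lemma is that $\delta$ does not depend on the Lipschitz constant of $b$.

**Lemma 4.** *For each $\Lambda$ there is $\delta=\delta(\Lambda,d,m)>0$ with the following property. Suppose $|\sigma|\le\Lambda$, $\mathrm{Lip}(\sigma)\le\Lambda$, and $b$ is Lipschitz with $|b|\le\beta$, where $\beta\ge1$. Then with probability at least $1/2$, no trajectory starting in $\bar B_1$ reaches $\partial B_2$ by time $\delta/\beta$.*

*Proof.* Let $\phi$ be the flow of the equation, and let $\psi$ be the flow with the same noise and $b=0$. Both are continuous, since the coefficients are Lipschitz.

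**Estimates on dyadic intervals.** For a dyadic interval $I=[s,t]\subset[0,1]$ of length $h=2^{-l}$, write $\phi_I$ and $\psi_I$ for the flow maps over $I$. The Burkholder–Davis–Gundy and Gronwall inequalities give, for $p\ge2$,
$$\|\psi_I(x)-x\|_p\le C_ph^{1/2},\qquad\|\psi_I(x)-\psi_I(y)-(x-y)\|_p\le C_ph^{1/2}|x-y|,$$
$$\Big\|\phi_I(x)-\psi_I(x)-\int_Ib(\phi_{s,u}(x))\,du\Big\|_p\le C_p\beta h^{3/2}.$$
The constants $C_p$ do not depend on $b$. By Kolmogorov's theorem, the $\frac12$-Hölder constants of $\psi_I$ and $\phi_I$ on $\bar B_3$ have all moments bounded uniformly in $I$. For $\psi$, these bounds do not depend on $b$.

Take an $h^6$-net in $\bar B_3$ with $O(h^{-6d})$ points. Apply Markov's inequality with large $p$, and a union bound over pairs of net points and intervals of level $l$. Outside an event of probability at most $Ch$, we obtain for all these points and intervals
$$|\psi_I(x)-x|\le h^{1/3},\qquad|\psi_I(x)-\psi_I(y)|\le(1+h^{1/3})|x-y|,$$
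and the Hölder constant of each $\psi_I$ is at most $h^{-1/2}$.

Passing from the net to the whole ball costs $O(h^{5/2})$. So there is $l_0=l_0(\Lambda,d,m)$ such that, with probability at least $1/2$,
$$|\psi_I(x)-x|\le h^{1/4},\qquad|\psi_I(x)-\psi_I(y)|\le(1+h^{1/4})|x-y|+h^2 \tag{6}$$
for all $x,y\in\bar B_3$ and all $I$ of level $l\ge l_0$.

The same net argument and Borel–Cantelli show that almost surely, for all $I$ of sufficiently high level,
$$\sup_{\bar B_3}|\phi_I-\psi_I|\le2\beta h. \tag{7}$$
The level at which (7) begins may depend on $b$ and on the sample.

**Propagating to coarse scales.** Work on the event where (6) and (7) hold. Let $t_*=2^{-l_*}$ lie in $[\delta/\beta,2\delta/\beta)$, with $\delta$ so small that $l_*\ge l_0$. Suppose a trajectory $x_t$ of $\phi$ with $|x_0|\le1$ first reaches $\partial B_2$ at a time $\zeta\le t_*$.

For $l\ge l_*$, let $D_l$ be the maximum of $2^l|x_t-\psi_I(x_s)|$ over intervals $I=[s,t]\subset[0,\zeta]$ of level $l$. Put $D_l=0$ if there are none.

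Split such an interval at its midpoint $u$ into $I'$ and $I''$. Then
$$x_t-\psi_I(x_s)=\big[x_t-\psi_{I''}(x_u)\big]+\big[\psi_{I''}(x_u)-\psi_{I''}(\psi_{I'}(x_s))\big].$$
By (6), all the arguments lie in $\bar B_3$, and
$$D_l\le(1+2^{-l/4})D_{l+1}+2^{-l}.$$
By (7), $D_l\le2\beta$ for large $l$. Since $\prod_l(1+2^{-l/4})<\infty$, it follows that $D_l\le C_0\beta$ for all $l\ge l_*$, with an absolute constant $C_0$.

Thus $|x_t-x_s|\le C_0\beta h+h^{1/4}$ on each of these intervals. Summing along the binary expansion of $\zeta$ gives
$$1\le|x_\zeta-x_0|\le2C_0\beta t_*+7t_*^{1/4}\le4C_0\delta+7(2\delta)^{1/4}.$$
This is false for small $\delta$. ∎

*Proof of Theorem C.* Fix a compact set $K$. Let $T_j$ be the first time at which its image under the maximal flow reaches $\{|x|\ge2^j\}$. We consider only $j\ge0$ with $K\subset B_{2^j}$.

Let $\Pi$ be the nearest-point projection onto $\bar B_2$. Until a trajectory leaves $B_{2^{j+1}}$, its rescaling by $2^{-j}$ solves the equation with coefficients
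$$2^{-j}\sigma(2^j\Pi y)\qquad\text{and}\qquad2^{-j}b(2^j\Pi y).$$
These satisfy the hypotheses of Lemma 4, with $\Lambda$ independent of $j$ and
$$\beta_j=\max\big(1,\,2^{-j}k(2^{j+1})\big).$$
By the strong Markov property of $W$,
$$P\big(T_{j+1}-T_j\ge\delta/\beta_j\mid\mathcal F_{T_j}\big)\ge\tfrac12\quad\text{on }\{T_j<\infty\}.$$

The hypothesis $\int^\infty dr/k=\infty$ gives $\sum_j1/\beta_j=\infty$. By Lévy's conditional Borel–Cantelli lemma for bounded nonnegative variables, $T_j\to\infty$ almost surely. So every compact set has infinite lifetime, and the equation is strongly complete. ∎

## 6. What remains open

Theorem B has the same integral test as Hsu's theorem, but it assumes a two-sided bound on sectional curvature. We do not know whether a lower bound on Ricci curvature suffices for the existence of a Brownian flow.

The obstruction in Proposition 2 already appears along a single path of starting points. Under a lower Ricci bound, continuous adapted families of Brownian motions along a $C^1$ path do exist [2]. A counterexample with Ricci curvature bounded below would therefore need a different mechanism.
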